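\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\af}{\mathfrak a}
\newcommand{\si}{\mathfrak s}
\newcommand{\e}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dimp}{\dim_{\mathrm P}}
\newcommand{\dimb}{\overline{\dim}_{\mathrm B}\,}

\begin{document}

\title{Universal convex bodies of least dimension}
\author{Claude}
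\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least dimension of a convex body that has an affine copy of every
$n$-polytope with $m$ facets among its proper sections, which solves a problem
of Klee. We do the same for similar copies when $n=2$ or $m\ge (n^3+n)/2$.
We also prove that a class of $n$-dimensional convex bodies occurs among the
proper sections of a single convex body if and only if its packing dimension
$\delta$ is finite. In that case dimension $n+\lfloor 2\delta\rfloor+1$
suffices, and this bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec: intro}

A {\em proper section\,} of a convex body $K\subset\R^N$ is its intersection
with an affine subspace that passes through an interior point of $K$.
We fix $n\ge 2$ and write $\K^n$ for the space of $n$-dimensional convex bodies
in $\R^n$ with the Hausdorff metric. Subsets of $\K^n$ are called {\em classes}.

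Following Klee~\cite{Kle}, we call $K$ {\em a-universal\,} for a class $\C$ if
every member of $\C$ is affinely equivalent to a proper section of $K$, and
{\em s-universal\,} if every member is similar to one. Let $\af(\C)$ and
$\si(\C)$ be the least dimensions of an a-universal and of an s-universal body
for $\C$, with the value $\infty$ when there is no such body.
Thus $\af(\C)\le\si(\C)$.

The subject goes back to Problem 41 of the Scottish Book~\cite{Mau}, where Mazur
asked for a finite-dimensional normed space containing all normed planes.
Gr\"unbaum~\cite{Gru58} ruled out dimension three, and Bessaga~\cite{Bes} ruled
out all dimensions. Klee~\cite{Kle} extended Bessaga's method to sections that
need not be central. One cannot drop properness here:
Grz\c{a}\'slewicz~\cite{Grz} built a convex body in $\R^{n+2}$ whose improper
sections include all $n$-dimensional shapes.

Let $\F_m$ and $\V_m$ be the classes of $n$-polytopes with $m$ facets and with
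$m$ vertices, where $m\ge n+1$. The problem of determining $\af$ and $\si$ for
these classes was raised in 1960 in~\cite{Kle}, where it is shown that
\[
\frac{nm}{n+1}\le \af(\F_m)\le m-1 .
\]
The lower bound is a count of parameters, and the upper bound holds because the
$(m-1)$-simplex is a-universal for $\F_m$. As for similarity, Naumann~\cite{Nau}
realized every polytope as a section of a cube, and Melzak~\cite{Mel59} found a
three-dimensional body with sections similar to all triangles.
See~\cite{Lin}, \cite[Section 5.1]{Gru} and~\cite[A36]{CFG} for more on this
circle of problems. To our knowledge the gap in Klee's estimate has remained
open. Our first result closes it.

\begin{thm}
\label{thm: affine}
For all $m>n\ge 2$ one has
$\displaystyle\af(\F_m)=\left\lceil\frac{nm}{n+1}\right\rceil$.
\end{thm}

The count of parameters also gives the correct answer for similarity, with
finitely many possible exceptions in each dimension $n\ge 3$.

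\begin{thm}
\label{thm: similar}
If $n=2$, or if $m\ge (n^3+n)/2$, then
\[
\si(\F_m)=\left\lceil\frac{nm-1}{n+1}+\frac n2\right\rceil .
\]
For any $m\ge n+2$ the number $\si(\F_m)$ lies between the right hand side and
$\af(\F_m)+n-1$.
\end{thm}

For $m$-gons the two values are $\lceil 2m/3\rceil$ and $\lceil (2m+2)/3\rceil$.
For example, there is a four-dimensional body with sections affinely equivalent
to all convex hexagons, and one with sections similar to all convex pentagons.

Our second aim is to decide which classes, polyhedral or not, have a universal
body. The answer involves the packing dimension $\dimp$, whose definition is
recalled in Section~\ref{sec: dim}.

\begin{thm}
\label{thm: general}
\begin{enumerate}
\item[\textup{(1)}]
Every nonempty class $\C\subset\K^n$ satisfies
\[
\frac{\dimp\C}{n+1}\le\af(\C)\le\si(\C)\le n+\lfloor 2\dimp\C\rfloor+1 .
\]
In particular, $\C$ has a universal body of either kind if and only if
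$\dimp\C$ is finite.
\item[\textup{(2)}]
For every integer $k\ge 0$ there is a compact class $\C\subset\K^n$ of
Hausdorff dimension zero with $\dimp\C=k/2$ and $\af(\C)=\si(\C)=n+k+1$.
\end{enumerate}
\end{thm}

Part (2) says that the upper bound in (1) is optimal. The lower bound is attained
by $\F_m$ whenever $n+1$ divides $m$. The union over $k$ of the classes in (2) has
Hausdorff dimension zero and no universal body, so Hausdorff dimension cannot be
used in place of $\dimp$.

A polytope with $m$ vertices can have on the order of $m^{\lfloor n/2\rfloor}$
facets, and that is the order of the bound on $\af(\V_m)$ provided by a simplex.
Theorem~\ref{thm: general} shows that the true growth is linear in every dimension.

\begin{cor}
\label{cor: vertices}
For all $m>n\ge 2$ one has
$\displaystyle\frac{nm}{n+1}\le\af(\V_m)\le\si(\V_m)\le 2nm-n^2-1$.
\end{cor}

Apart from Theorem~\ref{thm: general}(2), the lower bounds are proved by the
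method of Bessaga and Klee, which we include for completeness.

For the upper bounds we first realize the given shapes as sections of countably
many epigraphs of convex functions. An epigraph can be flattened by an affine
map, so all of them fit into disjoint caps of one ball with no increase in
dimension. Bodies assembled from infinitely many small pieces were used by
Melzak~\cite{Mel58, Mel59} and Feldman~\cite{Fel}, and flattened polytopes are
placed in caps of a ball in a construction of Ivanov described in~\cite{PZ}.

The epigraphs for Theorem~\ref{thm: affine} come from linear relations among the
inequalities that define a polytope. After the inequalities are rescaled, each
group of $n+1$ of them yields a relation from a finite list, which saves one
dimension. For Theorem~\ref{thm: similar} some scaling factors are kept free and
are used to correct the metric on the section.

The upper bound in Theorem~\ref{thm: general} rests on the fact that a concave
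scaling factor absorbs second order changes of shape. For parallel hyperplane
sections this device and the exponent $1/2$ appear in~\cite{Fel}. We combine it
with a parametrization of $\C$ by a subset of a Cantor set, a special case of a
theorem of Balka and Keleti~\cite{BK}. Sharpness is deduced from Bronshtein's
entropy estimate~\cite{Bro}.

Here are some questions that our methods leave open.
\begin{enumerate}
\item[(a)]
What is $\si(\F_m)$ when $n\ge 3$ and $m<(n^3+n)/2$, e.g., for simplices?
\item[(b)]
Does $\af(\V_m)/m$ converge as $m\to\infty$ when $n\ge 3$, and to what?
\item[(c)]
Can the body in Theorem~\ref{thm: affine} always be a polytope?
By Remark~\ref{rmk: polytope} it can if $n+1$ does not divide $m$.
\end{enumerate}

Sections~\ref{sec: notation} and~\ref{sec: dim} fix notation and collect what we
need from dimension theory. Section~\ref{sec: background} contains background on
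convex bodies and the count of parameters. The gluing of epigraphs is carried out
in Section~\ref{sec: cups}. Theorems~\ref{thm: affine} and~\ref{thm: similar} are
proved in Sections~\ref{sec: affine} and~\ref{sec: similar}, and the two parts of
Theorem~\ref{thm: general} in Sections~\ref{sec: packing} and~\ref{sec: sharp}.

\section{Notation and terminology}
\label{sec: notation}

We write $\BB^N$ for the closed unit ball of $\R^N$, and $d$ for the Hausdorff
metric. The linear part of an affine map $A$ is denoted by $\vec A$, and the
linear subspace parallel to an affine subspace $W$ by $\vec W$. For an affine map
$A\colon\R^n\to\R^N$ set $\|A\|=\max\{|A(x)|: x\in\BB^n\}$. Then
$|\vec Ax|\le\|A\|\,|x|$ and $|A(x)|\le (1+|x|)\|A\|$. We call $A$ a
{\em similarity\,} if $|\vec Ax|=c|x|$ for some $c>0$ and all $x$.

Let $R\subset\R^N$ be closed and convex. An affine map $A\colon\R^n\to\R^N$ is
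{\em proper for $R$\,} if it is injective and its image meets $\Int R$. Set
\[
\Sigma(R)=\{D\in\K^n\,:\, D=A^{-1}(R)\ \text{for some $A$ that is proper for $R$}\},
\]
and define $\Sigma^{\mathrm{sim}}(R)$ in the same way with $A$ a similarity.
Thus $K$ is a-universal for $\C$ when $\C\subset\Sigma(K)$, and s-universal when
$\C\subset\Sigma^{\mathrm{sim}}(K)$. Both properties pass from $K$ to
$K\times[-1,1]$.

A vector of $\R^m$ is {\em positive\,} if all its coordinates are, and
$e_1,\dots,e_m$ is the standard basis of $\R^m$. For an affine map
$\ell=(\ell_1,\dots,\ell_m)\colon\R^n\to\R^m$ let
\[
P(\ell)=\{x\in\R^n\,:\,\ell_i(x)\ge 0\ \text{for all $i$}\}.
\]
Every $P\in\F_m$ equals $P(\ell)$, where the zero sets of the $\ell_i$ are the
hyperplanes of the facets. Such an $\ell$ is injective and is positive on
$\Int P$. To {\em rescale\,} $\ell$ means to multiply each $\ell_i$ by a positive
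constant; this does not change $P(\ell)$.

Throughout the paper
\[
q=\frac{n(n+1)}2-1,
\]
so the space of quadratic forms on $\R^n$ has dimension $q+1$, and the number
displayed in Theorem~\ref{thm: similar} is $\lceil (nm+q)/(n+1)\rceil$.

\section{Some dimension theory}
\label{sec: dim}

Let $\nu(X,r)$ be the least number of closed $r$-balls that cover a metric space
$X$. The {\em upper box dimension\,} and the {\em packing dimension\,} of $X$ are
\[
\dimb X=\limsup_{r\to 0}\frac{\log\nu(X,r)}{\log(1/r)},\qquad
\dimp X=\inf\Bigl\{\sup_j\dimb X_j\,:\, X=\bigcup_{j=1}^\infty X_j\Bigr\},
\]
see~\cite[Chapter 3]{Fal}. Packing dimension does not increase under Lipschitz
maps or passage to subsets, and for a countable union it is the supremum over the
pieces. For a smooth submanifold of a Euclidean space it is the usual dimension.
It is bounded below by the Hausdorff dimension, and hence by the topological
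dimension~\cite[Chapter VII]{HW}.

The next lemma follows from~\cite{BK}. We give a direct proof.

\begin{lem}
\label{lem: parametrize}
Let $(X,d)$ be a metric space and $k$ a positive integer with $\dimb X<k/2$.
Then there are $C>0$ and a map $t\colon X\to[0,1]^k$, not necessarily continuous,
such that $d(x,y)\le C\,|t(x)-t(y)|^2$ for all $x,y\in X$.
\end{lem}
\begin{proof}
We may assume that $X$ has diameter at most $1$. For an integer $b\ge 2$ define
$\alpha$ by $(2b)^{2\alpha}=b^k$. Since $\alpha\to k/2$ as $b\to\infty$, we can
fix $b$ with $\alpha>\dimb X$. Then there are finite $2^{-i}$-nets $E_i\subset X$,
$i\ge 0$, with $|E_0|=1$ and $\sum_i|E_i|\,2^{-i\alpha}<\infty$.

Turn the disjoint union of the $E_i$ into a rooted tree by giving each point of
$E_{i+1}$ a parent in $E_i$ at distance at most $2^{-i}$. For $x\in X$ the nodes
$p\in E_i$, $i\ge 0$, with $d(x,p)\le 2^{1-i}$ form a subtree that meets every
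level. By K\"onig's lemma it contains an infinite branch $(x_i)$, which we fix.

Order the children of each node, and order the whole tree lexicographically, with
each node preceding its descendants. Give the nodes of $E_i$ the weight
$2^{-i\alpha}$. Let $\sigma(x)$ be the total weight of the nodes that precede
some $x_i$. If $x\ne y$, let $i$ be the first level with $x_i\ne y_i$, and suppose
that $x_i$ precedes $y_i$. Every node counted in $\sigma(x)$ is counted in
$\sigma(y)$, while $y_i$ is counted only in $\sigma(y)$. Hence
$\sigma(y)-\sigma(x)\ge 2^{-i\alpha}$. Also $d(x,y)\le 2^{3-i}$ because
$x_{i-1}=y_{i-1}$. Dividing $\sigma$ by the weight of the tree, we obtain
$\sigma\colon X\to[0,1]$ with $d(x,y)^\alpha\le C_0|\sigma(x)-\sigma(y)|$.

Choose an expansion of $\sigma(x)$ in base $b^k$, and identify its digits with
vectors $a_i(x)\in\{0,\dots,b-1\}^k$ by a fixed bijection. Set
$t(x)=\sum_{i\ge 1}2a_i(x)(2b)^{-i}$. If the digits for $x$ and $y$ first differ
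in place $i$, then $|\sigma(x)-\sigma(y)|\le b^{-k(i-1)}$ and
\[
|t(x)-t(y)|\ge 2(2b)^{-i}-\sum_{j>i}(2b-2)(2b)^{-j}\ge (2b)^{-i}.
\]
Therefore $|\sigma(x)-\sigma(y)|\le b^k|t(x)-t(y)|^{2\alpha}$, and the claim follows.
\end{proof}

\section{Background on convex bodies and their sections}
\label{sec: background}

We use two standard facts about the support function $h_D$ of $D\in\K^n$, viewed
as a function on the unit sphere, see~\cite[Sections 1.8 and 2.5]{Sch}. First,
$d(D,E)=\max|h_D-h_E|$. Second, a $C^2$ function $h$ on the sphere for which
$\nabla^2h+h\,\mathrm{Id}$ is positive definite is the support function of a
convex body. Let $\B\subset\K^n$ be the class of bodies obtained in this way.
We also need the following result of Bronshtein~\cite{Bro}.

\begin{thm}
\label{thm: bronshtein}
For $N\ge 2$ there is $C>0$ such that for every $\eta\in(0,1)$ the set of convex
bodies contained in $\BB^N$ is a union of at most $\exp(C\eta^{-(N-1)/2})$ sets of
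diameter at most $\eta$.
\end{thm}

Fix $N\ge n$. For an integer $j\ge 1$ let $\PP_j$ be the set of pairs $(K,A)$,
with $K\in\K^N$ and $A\colon\R^n\to\R^N$ affine, such that
\begin{itemize}
\item $K\subset j\BB^N$, and $K$ contains a ball of radius $1/j$ centered in $A(\R^n)$;
\item $\|A\|\le j$, and $|\vec Ax|\ge|x|/j$ for all $x$.
\end{itemize}
Set $\Sigma_j(K)=\{A^{-1}(K):(K,A)\in\PP_j\}$. If $A$ is proper for $K$, then
$(K,A)$ lies in some $\PP_j$, so $\Sigma(K)=\bigcup_j\Sigma_j(K)$.

\begin{lem}
\label{lem: lipschitz}
There is $L_j>0$ such that all $(K,A)$, $(K',A')$ in $\PP_j$ satisfy
\[
d\bigl(A^{-1}(K),\,A'^{-1}(K')\bigr)\le L_j\bigl(d(K,K')+\|A-A'\|\bigr).
\]
\end{lem}
\begin{proof}
Both preimages lie in $r\BB^n$ where $r=2j^2$. Set
$\theta=j(r+1)\bigl(d(K,K')+\|A-A'\|\bigr)$. We show that their distance is at
most $2r\theta$. This is clear if $\theta>1$, so let $\theta\le 1$.

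Pick $x_0$ such that $K$ contains the ball of radius $1/j$ about $A(x_0)$. Given
$x\in A^{-1}(K)$, set $x'=(1-\theta)x+\theta x_0$. By convexity $K$ contains the
ball of radius $\theta/j$ about $A(x')$. Comparing support functions, we see that
$K'$ contains the concentric ball of radius
\[
\theta/j-d(K,K')\ge (r+1)\|A-A'\|\ge|A(x')-A'(x')|.
\]
Hence $x'\in A'^{-1}(K')$, and $|x-x'|\le 2r\theta$. The same holds with the two
pairs exchanged.
\end{proof}

Now we can count parameters as in~\cite{Bes, Kle}.

\begin{lem}
\label{lem: count}
Every nonempty class $\C\subset\K^n$ satisfies
\[
\af(\C)\ge\frac{\dimp\C}{n+1}\qquad\text{and}\qquad
\si(\C)\ge\frac{\dimp\C+q}{n+1}.
\]
Moreover, $\F_m$ and $\V_m$ have packing dimension at least $nm$.
\end{lem}
\begin{proof}
The affine maps $\R^n\to\R^N$ form a vector space of dimension $(n+1)N$, in which
the similarities form a submanifold of codimension $q$. By
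Lemma~\ref{lem: lipschitz}, for $K\in\K^N$ the classes $\Sigma(K)$ and
$\Sigma^{\mathrm{sim}}(K)$ are countable unions of Lipschitz images of subsets of
these two manifolds. Their packing dimensions are thus at most $(n+1)N$ and
$(n+1)N-q$, which gives the inequalities.

Take a polytope in $\V_m$ with the origin in its interior, and let its vertices
vary independently in small disjoint cubes. Taking convex hulls embeds an
$nm$-dimensional cube topologically in $\V_m$, and passing to polars embeds it in
$\F_m$. So both classes have topological dimension at least $nm$.
\end{proof}

\section{Gluing cups into one convex body}
\label{sec: cups}

A {\em cup\,} in $\R^N=\R^{N-1}\times\R$ is a set $\{(y,z): z\ge\varphi(y)\}$
where $\varphi\colon\R^{N-1}\to\R$ is convex. Here is the main example. Let
$W\subset\R^m$ be an $N$-dimensional affine subspace, and let $w\in\vec W$ be
positive. Identify $W$ affinely with $\R^N$ so that $w$ becomes the last basis
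vector. Then
\[
W_+=W\cap[0,\infty)^m
\]
becomes a cup, because each of its defining inequalities can be solved for $z$.
The positive points of $W$ lie in the interior of $W_+$.

For $\tau\in\R$ set $T_\tau(y,z)=(y,\tau z)$. If $\tau>0$, then $T_\tau$ takes
the cup of $\varphi$ to the cup of $\tau\varphi$.

\begin{lem}
\label{lem: glue}
Let $N\ge 2$. For $j\ge 1$ let $R_j\subset\R^N$ be a cup, and let $\rho_j,\e_j>0$.
Then there are $K\in\K^N$, numbers $\tau_j\in(0,\e_j)$, and similarities $S_j$ of
$\R^N$ such that the maps $F_j=S_jT_{\tau_j}$ satisfy
\[
F_j(R_j\cap\rho_j\BB^N)\subset K\subset F_j(R_j)\qquad\text{for all $j$}.
\]
\end{lem}
\begin{proof}
Choose unit vectors $v_j$ and numbers $\delta_j\in(0,\frac14)$ for which the caps
\[
C_j=\{p\in\BB^N\,:\,\langle p,v_j\rangle>1-3\delta_j\}
\]
are pairwise disjoint. Let $S_j$ be a similarity of ratio $\delta_j/\rho_j$ with
$S_j(0)=(1-\delta_j)v_j$ whose linear part takes the last basis vector to a
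negative multiple of $v_j$. Then $S_j(\rho_j\BB^N)\subset C_j$.

The compact set $S_j^{-1}(\BB^N\setminus C_j)$ lies in the open half-space $z>0$,
and hence in $T_\tau(R_j)$ for all small $\tau>0$. So we can pick
$\tau_j<\min\{1,\e_j\}$ with $\BB^N\setminus C_j\subset F_j(R_j)$. Set
\[
K=\BB^N\cap\bigcap_j F_j(R_j).
\]
This set is compact and convex, and it contains $\frac14\BB^N$, which misses every
cap. Since $\tau_j<1$, the set $F_j(R_j\cap\rho_j\BB^N)$ lies in $C_j$. For
$i\ne j$ we have $C_j\subset\BB^N\setminus C_i\subset F_i(R_i)$. Thus
$F_j(R_j\cap\rho_j\BB^N)\subset K$.
\end{proof}

\begin{lem}
\label{lem: transfer}
Let $R\subset\R^N$ be a cup, $U\subset\R^N$ an open set, and $K\in\K^N$. Let $F$
be an affine automorphism of $\R^N$ with $F(R\cap U)\subset K\subset F(R)$.
Suppose that $A$ is proper for $R$, and that $D=A^{-1}(R)$ satisfies
$A(D)\subset U$. Then $FA$ is proper for $K$ and $D=(FA)^{-1}(K)$.
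\end{lem}
\begin{proof}
The two inclusions give $D\subset (FA)^{-1}(K)\subset D$. A point of
$A(\R^n)\cap\Int R$ belongs to $A(D)$, so it is interior to $R\cap U$, and $F$
takes it into $\Int K$.
\end{proof}

We have no lower bound on the numbers $\tau_j$, so to control sections up to
similarity we must allow for all small values of $\tau$. Call a class $\U$
{\em $N$-admissible\,} if there are a cup $R\subset\R^N$ and $\rho,\e>0$ with the
following property. For every $\tau\in(0,\e)$ and $D\in\U$ there is a map $A$,
proper for $R$, such that
\[
D=A^{-1}(R),\qquad A(D)\subset\Int(\rho\BB^N),\qquad
T_\tau A\ \text{is a similarity}.
\]
Subsets of $N$-admissible classes are $N$-admissible.
Lemmas~\ref{lem: glue} and~\ref{lem: transfer} give at once:

\begin{lem}
\label{lem: admissible}
If $\C$ is a countable union of $N$-admissible classes, then $\si(\C)\le N$.
\end{lem}

One can always pass from affine equivalence to similarity at the cost of $n-1$
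dimensions.

\begin{lem}
\label{lem: extra}
If $R\subset\R^N$ is a cup, then $\Sigma(R)$ is a countable union of
$(N+n-1)$-admissible classes.
\end{lem}
\begin{proof}
For $j\ge 1$ let $\U_j$ consist of the bodies $D=A^{-1}(R)\subset j\BB^n$ with $A$
proper for $R$ and $\|A\|\le j$. These classes cover $\Sigma(R)$. Given such an
$A$ and $\tau\in(0,1)$, let $\mu\in(0,j]$ be the operator norm of $T_\tau\vec A$.
The quadratic form $\mu^2|x|^2-|T_\tau\vec Ax|^2$ is nonnegative and singular, so
it equals $|Lx|^2$ for a linear map $L\colon\R^n\to\R^{n-1}$ of norm at most $j$.

The map $\tilde A=(L,A)$ is proper for the cup $\R^{n-1}\times R$, the preimage of
this cup is $D$, and $T_\tau\tilde A$ is a similarity of ratio $\mu$. Finally,
$|\tilde A|\le 3j^2$ on $D$. So $\U_j$ is admissible with $\rho=4j^2$ and $\e=1$.
\end{proof}

\section{Polytopes up to affine equivalence}
\label{sec: affine}

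Call an affine subspace $W\subset\R^m$ {\em standard\,} if $\vec W$ contains a
positive vector, and $W$ can be defined by linear equations whose coefficients and
constant terms lie in $\{0,\pm1\}$. There are only finitely many standard
subspaces of $\R^m$, and a product of standard subspaces is standard.

\begin{lem}
\label{lem: eliminate}
Let $m\ge n+1$, and let $\ell_1,\dots,\ell_m$ be nonconstant affine functions on
$\R^n$ that are all positive at some point $x_0$. If $m=n+1$, assume also that
$\vec\ell(v)$ is positive for some $v\in\R^n$. Then after rescaling, the image of
$\ell$ lies in a standard subspace of $\R^m$ of dimension $\lceil nm/(n+1)\rceil$.
\end{lem}
\begin{proof}
Write $m=r+(n+1)p$ with $1\le r\le n+1$. Split the indices into groups
$G_0,\dots,G_p$, where $|G_0|=r$ and the other groups have $n+1$ elements.

If $r=n+1$, we choose $G_0$ and a vector $v$ so that $\vec\ell_i(v)>0$ for all
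$i\in G_0$. For $m=n+1$ this is possible by assumption. Otherwise $m\ge 2n+2$; take
$v$ on which no $\vec\ell_i$ vanishes, and note that at least half of the
$\vec\ell_i$ are positive on $v$ or at least half are positive on $-v$.
In all cases renumber so that $1\in G_0$.

We now produce the equations. If $r\le n$, the group $G_0$ contributes none.
If $r=n+1$, the linear parts of its functions are dependent, so
$\sum_{i\in G_0}c_i\ell_i=c$ for constants $c$, $c_i$ with some $c_i\ne 0$.
Multiply this relation by a nonzero constant to get $c\in\{0,1\}$, and replace
$\ell_i$ by $|c_i|\ell_i$ whenever $c_i\ne0$. Now all coefficients lie in
$\{0,\pm1\}$. From here on the functions of $G_0$ are not changed.

For $j\ge1$ the $n+2$ affine functions $\ell_1$ and $\ell_i$, $i\in G_j$, are
linearly dependent. So there is a relation
\[
c\,\ell_1+\sum_{i\in G_j}c_i\ell_i=0,
\]
in which some $c_i\ne0$ because $\ell_1\ne 0$. As before we arrange that
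$c\in\{0,1\}$, and rescale the functions of $G_j$ to get $c_i\in\{0,\pm1\}$.

Let $W\subset\R^m$ be defined by all these relations, with the coordinate $y_i$
in place of $\ell_i$. It contains the image of $\ell$. For $j\ge 1$ the equation
of $G_j$ involves a variable that occurs in no other equation, and the equation of
$G_0$, if present, has nonzero linear part. So the linear parts of the equations
are independent. There are $\lfloor m/(n+1)\rfloor$ of them, and hence
$\dim W=\lceil nm/(n+1)\rceil$.

It remains to find a positive $w\in\vec W$. If $r\le n$, all equations are
homogeneous and we take $w=\ell(x_0)$. If $r=n+1$, multiply $v$ by a positive
constant so that $\vec\ell_1(v)=\ell_1(x_0)$, and set
\[
w_i=\vec\ell_i(v)\quad\text{for $i\in G_0$},\qquad
w_i=\ell_i(x_0)\quad\text{for $i\notin G_0$}.
\]
This positive vector satisfies the homogeneous form of the equation of $G_0$. It
satisfies the other equations because it agrees with $\ell(x_0)$ in every variable
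that they involve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: affine}]
Set $N=\lceil nm/(n+1)\rceil$. Lemma~\ref{lem: count} gives $\af(\F_m)\ge N$.
If $m=n+1$, then $N=n$ and a simplex is a-universal. Let $m\ge n+2$.

Identify each $N$-dimensional standard subspace $W\subset\R^m$ with $\R^N$ so that
$W_+$ is a cup. Arrange these finitely many cups in a sequence $(R_j)$ in which
each occurs infinitely often, and let $K$ be given by Lemma~\ref{lem: glue} with
$\rho_j=j$ and $\e_j=1$.

Let $P\in\F_m$. By Lemma~\ref{lem: eliminate} we can write $P=P(\ell)$ where
$\ell$ maps $\R^n$ into one of these subspaces $W$. Then $\ell$ is proper for
$W_+$ and $P=\ell^{-1}(W_+)$. Choose $j$ with $R_j=W_+$ so large that
$\ell(P)\subset\Int(j\BB^N)$. Lemma~\ref{lem: transfer} shows that $P\in\Sigma(K)$.
\end{proof}

\begin{rmk}
\label{rmk: polytope}
If $n+1$ does not divide $m$, then Lemma~\ref{lem: eliminate} produces only linear
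subspaces, which we identify with $\R^N$ linearly. Multiplying $\ell$ by a small
positive constant moves $\ell(P)$ into the interior of a fixed cube
$Q\subset\BB^N$ centered at the origin. Choose one index $j$ for each of these
cups. By Lemma~\ref{lem: transfer} the convex hull of the finitely many sets
$F_j(R_j\cap Q)$ is then an a-universal polytope of dimension $N$.
\end{rmk}

\section{Polytopes up to similarity}
\label{sec: similar}

Let $m>q$, and let $V\subset\R^m$ be an affine subspace with
$e_1,\dots,e_q\in\vec V$. Consider an affine map $\ell\colon\R^n\to V$ that takes
a positive value and has $P(\ell)$ bounded. We call $\ell$ {\em good for $V$\,} if
there is a linear map $B\colon\vec V\to\R^n$ such that
\begin{enumerate}
\item[(G1)] $B\circ\vec\ell$ is the identity of $\R^n$;
\item[(G2)] the kernel of $B$ contains a positive vector $w$;
\item[(G3)] for $b_i=B(e_i)$ the $q+1$ quadratic forms $|x|^2$ and
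$\vec\ell_i(x)\langle b_i,x\rangle$, $1\le i\le q$, are linearly independent.
\end{enumerate}

\begin{lem}
\label{lem: good}
Fix $V$ as above and set $N=\dim V$. The polytopes $P(\ell)$ with $\ell$ good for
$V$ form a countable union of $N$-admissible classes.
\end{lem}
\begin{proof}
Fix a good map $\ell$. By the Lindel\"of property it suffices to show that the
polytopes $P(\lambda)$, for affine maps $\lambda\colon\R^n\to V$ near $\ell$, form
an $N$-admissible class.

By (G1) we have $\vec V=\vec\ell(\R^n)\oplus\ker B$, and $N>n$ by (G2). Identify
$V$ affinely with the Euclidean space $\R^N=\R^n\times\R^{N-n}$ so that
$\ell(x)=(x,0)$, the kernel of $B$ is $0\times\R^{N-n}$, and $w$ is the last basis
vector. Then $V_+$ is a cup, and $B$ is the orthogonal projection to $\R^n$.

For $t\in\R^q$ let $\lambda^t$ be obtained from $\lambda$ by multiplying
$\lambda_i$ by $1+t_i$ for $i\le q$, that is,
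\[
\lambda^t(x)=\lambda(x)+\sum_{i=1}^q t_i\,\lambda_i(x)\,e_i .
\]
This is again a map into $V$. For $\mu,\tau\in\R$ consider the quadratic form
\[
\Phi(t,\mu;\lambda,\tau)\colon\ x\mapsto
\bigl|T_\tau\bigl(\lambda^t(x)-\lambda^t(0)\bigr)\bigr|^2-\mu|x|^2 ,
\]
where the first norm is that of $\R^N$. The map $\Phi$ is polynomial and vanishes
at $(0,1;\ell,0)$. Its partial derivatives at this point are
\[
\frac{\partial\Phi}{\partial\mu}=-|x|^2,\qquad
\frac{\partial\Phi}{\partial t_i}
=2\,\vec\ell_i(x)\,\bigl\langle (x,0),\,T_0e_i\bigr\rangle
=2\,\vec\ell_i(x)\langle x,b_i\rangle .
\]
By (G3) they form a basis of the space of quadratic forms. By the implicit
function theorem, for every $(\lambda,\tau)$ near $(\ell,0)$ the equation $\Phi=0$
has a solution with $\mu>0$ and all $|t_i|<\frac12$.

For this solution set $A=\lambda^t$. Then $T_\tau A$ is a similarity and
$A^{-1}(V_+)=P(\lambda)$. If $\ell(x_0)$ is positive, then so is $A(x_0)$ for
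$\lambda$ near $\ell$, so $A$ is proper for $V_+$. Boundedness of $P(\ell)$ means
that $\min_i\vec\ell_i<0$ on the unit sphere. This persists uniformly for
$\lambda$ near $\ell$. Hence the polytopes $P(\lambda)$, and with them the sets
$A(P(\lambda))$, are uniformly bounded.
\end{proof}

\begin{lem}
\label{lem: criterion}
Let $m\ge q+n+2$, and let $\ell$ define a polytope in $\F_m$. Suppose that
$\vec\ell_{q+1},\dots,\vec\ell_m$ span the dual of $\R^n$, and that some vectors
$b_1,\dots,b_q$ make the forms in \textup{(G3)} independent. Then after rescaling,
$\ell$ is good for a standard subspace of $\R^m$ of dimension
$\lceil (nm+q)/(n+1)\rceil$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem: eliminate} to $f=(\ell_{q+1},\dots,\ell_m)$. After
rescaling, $f$ maps $\R^n$ into a standard subspace $W\subset\R^{m-q}$ of
dimension $\lceil n(m-q)/(n+1)\rceil>n$. Then $V=\R^q\times W$ is standard, has
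the required dimension, and contains the image of $\ell$.

The positive vectors form a nonempty open subset of $\vec W$, so one of them, say
$w'$, lies outside $\vec f(\R^n)$. Set $w=(1,\dots,1,w')$. Since $\vec f$ is
injective, the sum
\[
\vec\ell(\R^n)+\R e_1+\dots+\R e_q+\R w
\]
is direct. Hence there is a linear map $B$ on $\vec V$ with
$B\circ\vec\ell=\mathrm{id}$, $B(e_i)=b_i$ and $B(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: similar}]
Set $N=\lceil (nm+q)/(n+1)\rceil$. Lemma~\ref{lem: count} gives $\si(\F_m)\ge N$.
For $m\ge n+2$, Lemmas~\ref{lem: eliminate}, \ref{lem: extra}
and~\ref{lem: admissible} give
\begin{equation}
\label{form: crude}
\si(\F_m)\le\left\lceil\frac{nm}{n+1}\right\rceil+n-1 ,
\end{equation}
which proves the last assertion.

There are only finitely many standard subspaces of $\R^m$. So by
Lemmas~\ref{lem: admissible}, \ref{lem: extra} and~\ref{lem: good}, to prove
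$\si(\F_m)\le N$ it is enough to write each $P\in\F_m$ as $P(\ell)$ where either
\begin{enumerate}
\item[(i)] $\ell$ maps into a standard subspace of dimension $N-n+1$, or
\item[(ii)] $\ell$ is good for a standard subspace of dimension $N$.
\end{enumerate}

\smallskip
{\em The case $n\ge 3$ and $m\ge (n^3+n)/2$.} Set $k=n(n-1)/2$. Then $m>nk+q$, and
both $nk$ and $q$ are at least $n+2$.

Suppose first that $nk$ of the forms $\vec\ell_i$ lie in a hyperplane of the dual
space. The corresponding functions $\ell_i$ factor through a linear surjection
$\R^n\to\R^{n-1}$. Apply Lemma~\ref{lem: eliminate} to them in dimension $n-1$,
and to the other $m-nk$ functions in dimension $n$. After rescaling, $\ell$ maps
into a product of two standard subspaces, of total dimension
\[
(n-1)k+\left\lceil\frac{n(m-nk)}{n+1}\right\rceil
=\left\lceil\frac{nm-k}{n+1}\right\rceil=N-n+1 .
\]
The last equality holds because $k+q=n^2-1$. So we have (i).

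Now suppose that every hyperplane contains fewer than $nk$ of the $\vec\ell_i$.
We renumber the functions and choose $b_1,\dots,b_q$ one at a time. Assume that
$j<q$ and that the forms $|x|^2$ and $\vec\ell_i(x)\langle b_i,x\rangle$, $i\le j$,
are independent. Their span $\Lambda$ is a proper subspace of the space of
quadratic forms. Products of linear forms span all quadratic forms, so
\[
H=\{u\,:\, u\cdot\beta\in\Lambda\ \text{for every linear form $\beta$}\}
\]
is a proper linear subspace of the dual of $\R^n$. Since $m-j>nk$, we can renumber
the remaining functions so that $\vec\ell_{j+1}\notin H$. Then
$\vec\ell_{j+1}(x)\langle b_{j+1},x\rangle\notin\Lambda$ for some $b_{j+1}$.
After $q$ steps more than $nk$ of the $\vec\ell_i$ remain, so they span the dual
space. Lemma~\ref{lem: criterion} gives (ii).

\smallskip
{\em The case $n=2$.} Here $q=2$. Identify $\R^2$ with $\mathbb C$ and write
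$\vec\ell_i(x)=\langle u_i,x\rangle$. Since
\[
2\langle u,x\rangle\langle b,x\rangle
=\langle u,b\rangle|x|^2+\operatorname{Re}(\bar u\,\bar b\,x^2),
\]
condition (G3) says that the complex numbers $u_1b_1$ and $u_2b_2$ are independent
over $\R$. The pairs $(b_1,b_2)$ with this property form a nonempty open set,
which is preserved when $b_1$, $b_2$ are multiplied by nonzero reals.

If $m\ge 6$, then $u_3,\dots,u_m$ span the plane, because no three sides of $P$
are parallel. So Lemma~\ref{lem: criterion} gives (ii).

If $m=5$, then $N=4$. After renumbering, $\ell_3,\ell_4,\ell_5$ strictly increase
along a common vector $v$. By Lemma~\ref{lem: eliminate} we may assume that they
map $\R^2$ into a standard plane $W\subset\R^3$, and this map is bijective since
$u_3,u_4,u_5$ span $\R^2$. For $V=\R^2\times W$ we get
$\vec V=\vec\ell(\R^2)\oplus\R e_1\oplus\R e_2$, so any pair $(b_1,b_2)$
determines a map $B$ satisfying (G1). Fix $c>0$ so large that
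$w=\vec\ell(v)+c(e_1+e_2)$ is positive. Choose a basis $b_1,b_2$ that satisfies
(G3) and in which both coordinates of $v$ are nonzero. Multiplying $b_1$, $b_2$ by
nonzero reals, we arrange that $v+c(b_1+b_2)=0$. This is (G2), so we have (ii).

If $m=4$, then $N=4$, and (\ref{form: crude}) already gives $\si(\F_4)\le 4$.

If $m=3$, then $N=3$. Take $V=\R^3$, and let $\ell$ be the barycentric coordinates
with respect to the vertices $p_1,p_2,p_3$ of $P$. For $p\in\Int P$ the map
$B(y)=\sum_i y_i(p_i-p)$ satisfies (G1), and it satisfies (G2) with $w=\ell(p)$.
Here $b_i=p_i-p$. The angle between $b_1$ and $b_2$ takes an interval of values as
$p$ varies, so (G3) holds for a suitable $p$. Again we have (ii).
\end{proof}

\section{Classes of finite packing dimension}
\label{sec: packing}

\begin{lem}
\label{lem: parallel}
Let $k\ge 1$, and let $\U\subset\K^n$ be a nonempty bounded class whose members
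contain $\BB^n$. Suppose that each $D\in\U$ is assigned a point $t_D\in\R^k$
within distance $\frac14$ of $(0,\dots,0,-\frac12)$ so that
\[
d(D,E)\le|t_D-t_E|^2\qquad\text{for all $D,E\in\U$}.
\]
Then $\U$ is $(n+k)$-admissible.
\end{lem}
\begin{proof}
Let $\gamma_D(x)=\min\{r\ge0: x\in rD\}$ be the gauge of $D$. It is convex, and
$\gamma_D(x)\le|x|$. Set $g(t)=1-|t|^2$ and
\[
R=\{(x,t)\in\R^n\times\R^k\,:\,
\gamma_D(x)\le g(t)+|t-t_D|^2\ \text{for all $D\in\U$}\}.
\]
The right hand side equals $1+|t_D|^2-2\langle t,t_D\rangle$. It is affine in $t$,
and the coefficient of the last coordinate lies in $[\frac12,\frac32]$. So each
inequality defines the cup of a convex function, and these functions are bounded
above, uniformly in $D$, on bounded sets. Their supremum is thus finite, and $R$
is a cup.

Fix $E\in\U$, note that $0<g(t_E)\le 1$, and set $A(x)=(g(t_E)\,x,\,t_E)$. Then
$T_\tau A$ is a similarity for every $\tau$. The map $A$ is proper for $R$ because
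$R$ contains the set $\{|x|\le g(t)\}$, which is a neighborhood of $A(0)$.
The point $A(x)$ lies in $R$ exactly when
\[
\gamma_D(x)\le 1+\frac{|t_E-t_D|^2}{g(t_E)}\qquad\text{for all $D\in\U$}.
\]
For $D=E$ this forces $x\in E$. Conversely, since $\BB^n\subset D$,
\[
E\subset D+d(D,E)\,\BB^n\subset\bigl(1+|t_E-t_D|^2\bigr)D,
\]
so every $x\in E$ satisfies all the inequalities. Hence $A^{-1}(R)=E$. The sets
$A(E)$ are uniformly bounded because $\U$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}\textup{(1)}]
The lower bound is in Lemma~\ref{lem: count}. Suppose that $\dimp\C$ is finite,
and set $k=\lfloor2\dimp\C\rfloor+1$. Then $\C$ is a countable union of classes
$\U$ with $\dimb\U<k/2$. Each of them is bounded. Every convex body contains a
ball with rational center and radius, so after a further countable subdivision the
members of each $\U$ contain a common ball. Applying one similarity of $\R^n$ to
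all members of a class changes neither its box dimension nor its admissibility.
So we may assume that this ball is $\BB^n$.

Let $t$ and $C$ be given by Lemma~\ref{lem: parametrize} for $\U$. Cut the image
of $\sqrt C\,t$ into finitely many sets of diameter at most $\frac14$, and
translate each of them into the ball of radius $\frac14$ about
$(0,\dots,0,-\frac12)$. This splits $\U$ into finitely many classes as in
Lemma~\ref{lem: parallel}. Now Lemma~\ref{lem: admissible} gives $\si(\C)\le n+k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: vertices}]
The lower bound is in Lemma~\ref{lem: count}. Every member of $\V_m$ is similar to
one with vertices $p_0,\dots,p_{m-1}$ such that $p_0=0$, $p_1=(1,0,\dots,0)$, and
$p_i\in\R^i\times 0$ for $2\le i\le n$. Such tuples lie in an affine space of
dimension
\[
\delta=nm-\frac{n(n+1)}2-1,
\]
and the convex hull is a Lipschitz function of the tuple. So these representatives
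form a class of packing dimension at most $\delta$. By
Theorem~\ref{thm: general}(1) we get $\si(\V_m)\le n+2\delta+1=2nm-n^2-1$.
\end{proof}

\section{Classes that need many dimensions}
\label{sec: sharp}

In this section we fix an integer $k\ge0$ and set $N=n+k$. The first lemma is the
usual construction behind lower bounds for the entropy of convex sets,
cf.~\cite{Dud, Bro}.

\begin{lem}
\label{lem: bumps}
For each $D\in\B$ there is $c>0$ such that for all small $\eta>0$ there is a
finite class $\G\subset\B$ with $|\G|\ge\exp(c\,\eta^{-(n-1)/2})$ whose members
are within distance $\eta$ of $D$ and at distance $\eta$ from one another.
\end{lem}
\begin{proof}
For small $r$ the unit sphere of $\R^n$ contains at least $c_0r^{1-n}$ disjoint
caps of radius $r$. The $i$th cap supports a smooth function $\psi_i\ge0$ with
maximum $1$ and $C^2$ norm at most $C_0r^{-2}$, where $c_0$, $C_0$ depend only on
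$n$. Take $r=M\sqrt\eta$. For any set $I$ of indices the function
$\eta\sum_{i\in I}\psi_i$ has $C^2$ norm at most $C_0M^{-2}$. If $M$ is large
enough, depending on $D$, then each function $h_D+\eta\sum_{i\in I}\psi_i$ is the
support function of a body in $\B$. Let $\G$ consist of these bodies.
\end{proof}

\begin{lem}
\label{lem: obstruction}
Given $D\in\B$ and $j\ge1$, there is $C>0$ such that for all small $\eta>0$ there
is a nonempty class $\A\subset\B$ with the following properties:
\begin{enumerate}
\item[\textup{(1)}]
$|\A|\le C\eta^{-k/2}$, and all members of $\A$ are within distance $\eta$ of $D$.
\item[\textup{(2)}]
For every $K\in\K^N$ some member of $\A$ is at distance greater than $\eta/4$ from
every member of $\Sigma_j(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c$ and $\G$ be as in Lemma~\ref{lem: bumps}, and $L_j$ as in
Lemma~\ref{lem: lipschitz}. The constants $C_1,C_2>0$ below do not depend on
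$\eta$. By Theorem~\ref{thm: bronshtein} the convex bodies in $j\BB^N$ are covered
by at most $\exp(C_1\eta^{-(N-1)/2})$ sets $\Y$ of diameter at most $\eta/(8L_j)$.
The affine maps $A$ with $\|A\|\le j$ are covered by at most $C_2\eta^{-(n+1)N}$
sets with the same bound on the diameter.

Fix one of the sets $\Y$. Call $E\in\G$ {\em $\Y$-close\,} if it is within
$\eta/4$ of a member of $\bigcup_{K\in\Y}\Sigma_j(K)$. By
Lemma~\ref{lem: lipschitz} this union is covered by at most $C_2\eta^{-(n+1)N}$
sets of diameter at most $\eta/4$. Distinct members of $\G$ are $\eta$ apart, so
each of these sets accounts for at most one $\Y$-close body. Thus for small $\eta$
the proportion of $\Y$-close bodies in $\G$ is at most
$\exp(-\frac c2\,\eta^{-(n-1)/2})$.

Choose $\lceil (4C_1/c)\,\eta^{-k/2}\rceil$ members of $\G$ independently and
uniformly at random. Since $n-1+k=N-1$, the probability that all of them are
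$\Y$-close is at most $\exp(-2C_1\eta^{-(N-1)/2})$. The sum of these probabilities
over all $\Y$ is less than $1$. Hence some outcome $\A$ contains, for every $\Y$,
a body that is not $\Y$-close. This gives (1), and gives (2) for
$K\subset j\BB^N$. For other $K$ the class $\Sigma_j(K)$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}\textup{(2)}]
Set $\A_0=\{\BB^n\}$ and $\eta_0=1$. Suppose that $\eta_{j-1}$ and a finite class
$\A_{j-1}\subset\B$ have been defined. For each $D\in\A_{j-1}$ apply
Lemma~\ref{lem: obstruction} to $D$ and $j$, with a common small value
$\eta=\eta_j$. Call the resulting class $\A_j(D)$, and let $\A_j$ be the union of
these classes. The constants in the lemma do not depend on $\eta_j$, so by taking
$\eta_j$ small we ensure that
\[
\eta_j\le\eta_{j-1}/10,\qquad
|\A_j|\le\eta_j^{-k/2-1/j},\qquad
|\A_{j-1}|\le\eta_j^{-1/j}.
\]

A {\em branch\,} is a sequence $(D_j)$ with $D_0=\BB^n$ and
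$D_j\in\A_j(D_{j-1})$. Each branch converges to a compact convex set $D$, and
\begin{equation}
\label{form: tail}
d(D,D_j)\le\tfrac{10}{9}\,\eta_{j+1}\le\tfrac19\,\eta_j .
\end{equation}
For $j=0$ this shows that $D$ is a convex body. Let $\C$ be the class of all these
limits. It is compact, being a continuous image of the compact space of branches.

If $2\eta_{j+1}\le r<2\eta_j$ with $j\ge 1$, then (\ref{form: tail}) gives
\[
\nu(\C,r)\le|\A_j|\le (r/2)^{-k/2-1/j}.
\]
Hence $\dimp\C\le\dimb\C\le k/2$. Also
$\nu(\C,2\eta_j)\le|\A_{j-1}|\le\eta_j^{-1/j}$, so $\C$ has Hausdorff dimension zero.

Let $K\in\K^N$. By Lemma~\ref{lem: obstruction}(2) there is a branch in which each
$D_j$, $j\ge 1$, is at distance greater than $\eta_j/4$ from every member of
$\Sigma_j(K)$. By (\ref{form: tail}) its limit lies in no $\Sigma_j(K)$, so $K$ is
not a-universal for $\C$. Together with part (1) this yields
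\[
n+k+1\le\af(\C)\le\si(\C)\le n+\lfloor2\dimp\C\rfloor+1\le n+k+1 .
\]
Thus equality holds throughout, and $\dimp\C=k/2$.
\end{proof}

\end{document}
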